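\documentclass[aps,onecolumn,amssymb,amsmath]{revtex4}
\usepackage{bm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Comment on the order of the transition in the two-component lattice superconductor: a first-order line with no tricritical point}\vspace{2mm}

In Ref.~\cite{MV}, Motrunich and Vishwanath simulate the SU(2)-symmetric noncompact CP$^1$ model and conclude that its Higgs transition becomes continuous beyond a tricritical point. Such a transition would realize deconfined criticality. Kuklov {\it et al.} \cite{comment} reanalyzed the data and found a diverging finite-size flow, which suggests that the whole line is first order. In this comment we prove that the same action has a first-order line with no tricritical point on three-dimensional lattices of large coordination number. The latent heat is bounded below uniformly in the gauge coupling, and the flow diverges at least linearly. The proof also covers hypercubic lattices of high dimension. It does not decide the order of the transition on the simple cubic lattice, where we obtain only a bound on the flow (Theorem 2).

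The strongest evidence for a first-order line is numerical. It comes from the flowgram method \cite{flowgram,su2}, which follows the mean square winding number along a line of finite-size transition points, and from later simulations \cite{BPV}. For the related SO(5) problem, pseudocriticality and multicriticality are still debated \cite{fuzzy,multi}. A Landau argument predicts a first-order segment near the molecular phase, in which only neutral pairs condense \cite{flowgram,MV}. This is the mechanism that we make rigorous.

We know of no published proof of a first-order transition for this action. The theorems of van Enter and Shlosman \cite{vES} for gauge models require strongly nonlinear interactions. Our strategy, which combines mean-field theory with an infrared bound, is that of Biskup and Chayes \cite{BC} for spin models. Their theorem does not apply here, because the matter field is not gauge invariant and the gauge field is massless and strongly fluctuating. Lemmas 1 and 2 below deal with these two obstacles.

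Take $d\ge3$, even sizes $L\ge\ell\ge4$, and the periodic lattice $\mathbb Z_L^3\times\mathbb Z_\ell^{d-3}$ with $V$ sites. Each site carries a unit vector $z_x\in\mathbb C^2$, and each link $b$ from $x$ to $y=x+\hat\mu$ carries a real potential $a_b$. The action is
\begin{equation}
S=-J\sum_bE_b+\frac12\sum_\square K_\square(\nabla\times a)^2,\qquad E_b={\rm Re}\,z_x^\dagger e^{ia_b}z_y .
\end{equation}
Here $K_\square=K$ on plaquettes spanned by two of the first three directions, and $K_\square=K_0$ on the others. For $d=3$ this is model I of Ref.~\cite{MV}. For fixed $\ell$ it is a three-dimensional crystal of coordination number $2d$, whose long-wavelength photon is controlled by the gauge coupling $g=1/4K$. For $\ell=L$ and $K=K_0$ it is the isotropic model on $\mathbb Z^d$. To handle the zero modes, we add $\frac\lambda2\sum a_b^2$ to $S$ and let $\lambda\to0$ at fixed $L$. The partition function $Z$ is normalized to $1$ at $J=0$.

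We parametrize the couplings by
\begin{equation}
J=\frac j{\sqrt d},\qquad v\equiv\frac1{2dK_0}=\ln\frac d{\gamma^2},
\label{scale}
\end{equation}
and set $f(j)=\lim V^{-1}\ln Z$. The limit is taken along any sequence $L\to\infty$, with $\ell$ fixed or $\ell=L$, on which these convex functions converge. Every sequence has such a subsequence. With $\bm n_x=z_x^\dagger\bm\sigma z_x$, the gauge-invariant observables of interest are
\[
\bar{\bm n}=\frac1V\sum_x\bm n_x,\qquad U=\frac1{dV}\sum_b\bm n_x\cdot\bm n_y,\qquad Y=\frac1{\sqrt d\,V}\sum_bE_b,\qquad\psi=\frac{Y-j(1+U)/4}\gamma .
\]
The term subtracted in $\psi$ is the leading hopping energy of neutral pairs. Thus $\psi$ is a local measure of the charged condensate, and it distinguishes a Higgs transition from a molecular one.

To define the flow, replace $z_y$ by $e^{i\theta\sigma_3}z_y$ on all links in direction 1. The stiffness is $\Upsilon=-V^{-1}\partial_\theta^2\ln Z|_{\theta=0}$. In the current representation, the difference $W$ between the winding numbers of the two components in this direction obeys $\langle W^2\rangle=\ell^{d-3}L\Upsilon$.

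\medskip\noindent{\bf Theorem 1.} (a) {\it Let $1/3\le\gamma^2<2/3$. There are constants $c>0$ and $j_*\in(0,2/\gamma)$, depending only on $\gamma$, with the following property. For every $\varepsilon>0$, all $d\ge d_0(\gamma,\varepsilon)$, every $\ell$ and every $K>0$, there is a point $j_c$ with $|j_c-j_*|<\varepsilon$ such that:}

(i) {\it the latent heat obeys $f'(j_c+)-f'(j_c-)\ge c$;}

(ii) {\it as $L\to\infty$, both $\langle|\bar{\bm n}|^2\rangle$ and $|\langle\psi\rangle|$ are at most $\varepsilon$ on an interval just below $j_c$, while $\langle|\bar{\bm n}|^2\rangle$ and $\langle\psi\rangle$ are at least $c$ on an interval just above it;}

(iii) {\it there are couplings $j_L\to j_c$ at which the configurations with $|\bar{\bm n}|^2>c$ have probability $1/2$, and along them $\liminf\langle W^2\rangle/L>0$.}

\noindent(b) {\it The threshold $2/3$ is sharp as $d\to\infty$. If $\gamma^2\ge2/3$, then $f$ tends to a function that equals $j^2/8$ for $j\le2/\gamma$ and is larger beyond. For every $\varepsilon>0$ there is $r>0$ such that, for all large $d$, the slope of $f$ varies by at most $\varepsilon$ on $|j-2/\gamma|<r$.}

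\medskip\noindent{\bf Theorem 2.} {\it For every $d\ge3$, including the simple cubic lattice, and all $J,K,K_0>0$,
\begin{equation}
\Upsilon\ge\frac{2J^2}{3(2+J)}\langle|\bar{\bm n}|^2\rangle-CL^{-1/3}.
\label{stiff}
\end{equation}
The constant $C$ is independent of $K$, $K_0$, $\ell$ and $L$, and is uniform for $J$ in compact subsets of $(0,\infty)$.}\medskip

In particular, on the simple cubic lattice a flow $\langle W^2\rangle=o(L)$ forces the order parameter to vanish along the same sequence of couplings.

We begin with an inequality that holds at all couplings. For $\theta\in\mathbb R$ and $\bm\tau\in\mathbb R^3$ with $\tau=|\bm\tau|<1$, define
\begin{equation}
w_{\theta,\bm\tau}(z,z')=(1-\tau^2)\exp\Big\{\frac J2\bm\tau\cdot\big[\bm n(e^{-i\theta\sigma_3/2}z)-\bm n(e^{i\theta\sigma_3/2}z')\big]+J\sqrt{1-\tau^2}\,{\rm Re}\,z^\dagger e^{i\theta\sigma_3}z'\Big\}.
\label{w}
\end{equation}
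Let $Z[\theta,\bm\tau]$ be the partition function with $e^{JE_b}$ replaced by $w_{\theta_b,\bm\tau_b}(z_x,e^{ia_b}z_y)$. Let $\bar{\bm n}_t$ be the average of $\bm n_x$ over the slice $x_1=t$.

\medskip\noindent{\bf Lemma 1.} {\it $Z[\theta,\bm\tau]\le Z$. If only links in direction 1 are modified, this remains true with a factor $F=\prod_tF_0(\bar{\bm n}_t)$ inserted on both sides, for any positive continuous $F_0$.}\medskip

{\it Proof.} Introduce four oscillators and the coherent states
\[
|z\rangle=\exp\Big[\sqrt{J/2}\sum_{i=1,2}(z_iA_i^\dagger+z_i^*B_i^\dagger)\Big]|0\rangle,\qquad\langle z|z'\rangle=e^{J\,{\rm Re}\,z^\dagger z'}.
\]
The group U(2) acts unitarily on them. The two-mode squeezing operator has the standard normal-ordered form
\[
S_i(r)=e^{r(A_i^\dagger B_i^\dagger-A_iB_i)}=e^{A_i^\dagger B_i^\dagger\tanh r}(\cosh r)^{-A_i^\dagger A_i-B_i^\dagger B_i-1}e^{-A_iB_i\tanh r}.
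\]
Hence $\langle z|S_1(r)S_2(-r)|z'\rangle=w_{0,\bm\tau}(z,z')$ for $\bm\tau=\bm e_3\tanh r$. Conjugation by SU(2) gives the other directions of $\bm\tau$. Multiplication on both sides by the operator representing $e^{i\theta\sigma_3/2}$ gives $\theta\ne0$. So $w_{\theta,\bm\tau}=\langle z|O|z'\rangle$, where $O$ is unitary and commutes with overall phase rotations. Reversing a link sends $(\theta,\bm\tau)$ to $(-\theta,-\bm\tau)$ and $O$ to $O^\dagger$.

We now use reflection positivity, in the manner of Refs.~\cite{FSS,OS}, at $\lambda>0$. Cut the torus into two halves by planes through the midpoints of links. Let $(z,a)$ and $(z',a')$ be the fields on the slices adjoining one cut, and let $\chi_x$ be the potentials on the links crossing it. Each crossing plaquette contributes $\exp[-K_\square(a+\nabla\chi-a')^2/2]$. A Gaussian of a difference is the inner product of two translates of a Gaussian in $L^2(\mathbb R)$. Let $\Omega(z,a)$ be the tensor product of these translates and of the states $|z_x\rangle$.

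The gauge transformations $(z,a)\to(e^{i\chi}z,a-\nabla\chi)$ act on $\Omega$ by a unitary group ${\cal G}(\chi)$, which commutes with ${\cal O}=\bigotimes O_b$. The weight of the cut is therefore
\[
\langle\Omega(z,a)|{\cal O}{\cal P}|\Omega(z',a')\rangle,\qquad{\cal P}=\int d\chi\,e^{-\lambda|\chi|^2/2}{\cal G}(\chi).
\]
The operator ${\cal P}$ commutes with ${\cal O}$, and it is positive because a Gaussian has a positive Fourier transform. Assign one factor ${\cal P}^{1/2}$ to each side of each cut, and integrate over the two halves. Then $Z[\theta,\bm\tau]$ is a matrix element of a unitary operator between two vectors, so
\[
Z[\theta,\bm\tau]^2\le Z_+Z_-.
\]
In $Z_\pm$ the parameters of one half are reflected to the other, and those on the cuts are set to zero.

Maximize $Z[\cdot]$ over the finitely many assignments with values in $\{0,\pm(\theta_b,\bm\tau_b)\}$, and choose a maximizer with the fewest modified links. If it has any, cut through one. Both reflected assignments are then maximizers, and one of them has fewer modified links, a contradiction. For the second claim, restrict the assignments and reflections to direction 1, under which $F$ factorizes symmetrically. Finally let $\lambda\to0$. $\square$\medskip

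Expanding Lemma 1 to second order in $\bm\tau$ at $\theta=0$, and using $E_b\le1$, gives
\[
\frac{J^2}8\Big\langle\Big[\sum_b\bm\tau_b\cdot(\bm n_x-\bm n_y)\Big]^2\Big\rangle\le\Big(1+\frac J2\Big)\sum_b\tau_b^2 .
\]
Put $\hat{\bm n}(k)=V^{-1}\sum_xe^{-ikx}\bm n_x$ and $D(k)=d^{-1}\sum_\mu\cos k_\mu$. Taking each component of $\bm\tau$ in turn to be the gradient of a plane wave yields the infrared bound
\begin{equation}
\langle|\hat{\bm n}(k)|^2\rangle\le\frac{6(2+J)}{dJ^2V[1-D(k)]},\qquad k\ne0.
\label{IR}
\end{equation}

\medskip{\it Proof of Theorem 2.} With sums over the links in direction 1, let $\bar E=V^{-1}\sum E_b$ and $Q=JV^{-1/2}\sum{\rm Im}\,z_x^\dagger\sigma_3e^{ia_b}z_y$. Put the same $\theta$ and $\bm\tau=\theta\bm s$ on all these links. The terms $\bm n_x-\bm n_y$ sum to zero, so the logarithm of the weight changes by
\[
-\theta\sqrt V\,Q+\theta^2V\Big[J\bm s\cdot(\bm e_3\times\bar{\bm n})-s^2-\frac J2(1+s^2)\bar E\Big]+O(\theta^3).
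\]
Lemma 1 holds for both signs of $\theta$, so the first-order term averages to zero. In particular $\Upsilon=\langle J\bar E-Q^2\rangle$. The second-order term gives
\[
\langle F(J\bar E-Q^2)\rangle\ge\big\langle F\big[2J\bm s\cdot(\bm e_3\times\bar{\bm n})-(2+J)s^2\big]\big\rangle .
\]
For $\bm u\in\mathbb R^3$ and $\kappa>0$, choose $\bm s=J(2+J)^{-1}\bm e_3\times\bm u$ and $F_0(\bm n)=e^{-\kappa|\bm n-\bm u|^2/2L}$. Then $F=\rho\,e^{-\kappa|\bar{\bm n}-\bm u|^2/2}$, where $\rho=e^{-\kappa\Delta/2}$ and $\Delta=L^{-1}\sum_t|\bar{\bm n}_t-\bar{\bm n}|^2$. Integrating over $\bm u$, we obtain
\begin{equation}
\langle\rho(J\bar E-Q^2)\rangle\ge\frac{J^2}{2+J}\Big\langle\rho\Big(|\bm e_3\times\bar{\bm n}|^2-\frac2\kappa\Big)\Big\rangle .
\label{rho}
\end{equation}

It remains to remove $\rho$. Summing (\ref{IR}) over nonzero $k$ along direction 1 gives $\langle\Delta\rangle\le CL^2/V\le C/L$. Hence $\langle(1-\rho)^2\rangle\le\langle1-\rho\rangle\le C\kappa/L$. Lemma 1 with $\bm\tau=0$ and $\theta=\pm V^{-1/2}$ gives $\langle\cosh(Q/2)\rangle\le e^{J/2}$, so $\langle Q^4\rangle\le C$. By the Schwarz inequality, replacing $\rho$ by $1$ in (\ref{rho}) costs at most $C\sqrt{\kappa/L}$. Take $\kappa=L^{1/3}$, and use SU(2) symmetry to write $\langle|\bm e_3\times\bar{\bm n}|^2\rangle=\frac23\langle|\bar{\bm n}|^2\rangle$. $\square$\medskip

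We turn to large $d$, with the scaling (\ref{scale}). From here on, $o(1)$ refers to $d\to\infty$ and is uniform in $K$, $L$ and $\ell$. We will need the estimate
\begin{equation}
\Gamma\equiv\frac1V\sum_{k\ne0}\frac{|D(k)|}{1-D(k)}\le\frac C{\sqrt d}.
\label{Gamma}
\end{equation}
For uniformly distributed $k$, the variables $\cos k_\mu$ are independent, with mean $0$ and variance $1/2$. So the modes with $D\le1/2$ contribute at most $2/\sqrt{2d}$. If $D>1/2$, then $\sum_{\mu>3}\cos k_\mu>d/2-3$, which by Hoeffding's inequality has probability at most $Ce^{-d/8}$. At fixed $k_4,\dots,k_d$, the average of $1/(1-D)$ over $k_1,k_2,k_3$ (omitting $k=0$) is at most $Cd(1+\ell^2/L^3)$, since $1/k^2$ is integrable in three dimensions. This proves (\ref{Gamma}). As $U=\sum_kD(k)|\hat{\bm n}(k)|^2$, the bound (\ref{IR}) now gives
\begin{equation}
\big\langle\big|U-|\bar{\bm n}|^2\big|\big\rangle\le\frac{6(2+J)\Gamma}{j^2}=o(1).
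\label{rigid}
\end{equation}

Next we compute the free energy with sources. Let $Z(j,\eta,\bm h)$ include the extra weight $e^{V(\eta U+\bm h\cdot\bar{\bm n})}$. Put $\alpha=\gamma j$ and $\beta=j^2/8+\eta$. For $m\in\mathbb C^2$ and $\bm\nu\in\mathbb R^3$ define
\begin{equation}
\varphi(m,\bm\nu)=\ln\int dz\,e^{2\alpha\,{\rm Re}\,m^\dagger z+(2\beta\bm\nu+\bm h)\cdot\bm n}-\alpha|m|^2-\beta|\bm\nu|^2,
\label{phi}
\end{equation}
where $dz$ is the uniform probability measure on the sphere. At a maximizer, $m$ and $\bm\nu$ are the means of $z$ and $\bm n$ in the tilted measure appearing in (\ref{phi}). In particular, all maximizers lie in $|m|,|\bm\nu|\le1$.

\medskip\noindent{\bf Lemma 2.} {\it Uniformly on compact sets of parameters with $j,\beta>0$,}
\[
V^{-1}\ln Z(j,\eta,\bm h)=P(j,\eta,\bm h)+o(1),\qquad P=j^2/8+\max\varphi .
\]

{\it Proof.} As $\lambda\to0$, the constant part $\bar a_\mu$ of the potential becomes uniform modulo $2\pi$. The pure-gauge part drops out after integration over $z$, so we may give it the Feynman weight $\exp[-\frac{K_0}2\sum({\rm div}\,a)^2]$. The Gaussian action then equals $\frac{K_0}2\sum_\mu|\nabla a_\mu|^2$ plus a term involving only $a_1,a_2,a_3$. Delete the hopping in these three directions, which changes $\ln Z$ by at most $3JV=o(V)$. This removes all dependence on $K$. The remaining components $a_\mu$ are independent, and their modes with $k\ne0$ have variance $v/[1-D(k)]$.

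Let $\delta=d^{-1/4}$ and $v'=v/(1+\delta)$. Add a Gaussian zero mode of variance $v'$, which is absorbed by $\bar a$, and call the resulting Gaussian law $\mathbb P$. Let $\mathbb P'$ be obtained from it by raising every variance below $v'$ to $v'$. The raised modes are those with $D<-\delta$. By Hoeffding's inequality, their total number is ${\cal N}\le dVe^{-\sqrt d/2}$. Their original variances are at least $v/2$, so
\begin{equation}
e^{-(a,Ma)/2}\le\frac{d\mathbb P}{d\mathbb P'}\le2^{{\cal N}/2},
\label{RN}
\end{equation}
where the matrix $M$ is supported on the raised modes and $0\le M\le1/v$.

Under $\mathbb P'$ we can write $a=\bar a+\zeta+\xi$. Here the $\xi_b$ are independent Gaussians of variance $v'$, and $\zeta$ is an independent Gaussian field with no component on the raised modes. By (\ref{Gamma}), $\langle\zeta_b^2\rangle\le v(\delta+\Gamma)=o(1)$. Also $e^{-v'/2}=\gamma d^{-1/2}[1+o(1)]$. For complex $s$ with $|s|\le1$, the integral over one $\xi_b$ is
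\begin{equation}
\Lambda(s)=\sum_{k\in\mathbb Z}I_k(J|s|)\,e^{-k^2v'/2}\cos(k\arg s)=\exp\Big\{\frac1d\Big[\alpha\,{\rm Re}\,s+\frac{j^2}4|s|^2+o(1)\Big]\Big\}.
\label{link}
\end{equation}
The same series shows that the derivative of $\ln\Lambda$ with respect to $\arg s$ is $O(1/d)$. We apply (\ref{link}) to $s=z_x^\dagger e^{i(\bar a+\zeta)_b}z_y$, for which $|s|^2=(1+\bm n_x\cdot\bm n_y)/2$.

For the upper bound, use the right side of (\ref{RN}), integrate over $\xi$, and fix $\bar a$ and $\zeta$. Restore the three deleted directions in the resulting action, at a cost $O(V/d)$. In terms of $u_x=(\sqrt\alpha\,z_x,\sqrt\beta\,\bm n_x)\in\mathbb R^7$, the exponent is
\[
Vj^2/8+(u,Tu)+V\bm h\cdot\bar{\bm n}+o(V).
\]
Here $T$ averages over the $2d$ neighbors, with phase factors on the $z$ components. It is symmetric, with $\|T\|\le1$ and ${\rm Tr}\,T^2=7V/2d$.

We use the net argument of Basak and Mukherjee \cite{BM}. The projection $\Pi$ onto the eigenvalues of $T$ above $\delta$ has rank at most $7V/(2\sqrt d)$, and $(u,Tu)\le|\Pi u|^2+\delta|u|^2$, where $|u|^2=(\alpha+\beta)V$. The ball of radius $|u|$ in the range of $\Pi$ has a net of mesh $\delta|u|$ with at most $(3/\delta)^{{\rm rank}\,\Pi}=e^{o(V)}$ points. If $u'$ is the net point closest to $\Pi u$, then
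\[
|\Pi u|^2\le2(u,u')-|u'|^2+\delta^2|u|^2 .
\]
For each $u'$ the integral over $z$ factorizes, and each site contributes at most $e^{\max\varphi}$. Summing over the net proves the upper bound.

For the lower bound, restrict to $|\bar a_\mu|\le1/d$ and then set $\bar a=0$. The cost in $\ln Z$ is at most $d\ln(\pi d)+JV=o(V)$, since $V\ge4^d$. Use the left side of (\ref{RN}) and the Gibbs variational principle, with the following trial measure. The $z_x$ are independent, with the tilted law belonging to a maximizer of $\varphi$. The field $\zeta$ keeps its law. Given $z$ and $\zeta$, each $\xi_b$ has its Gaussian law reweighted by $e^{JE_b}$.

The hopping energy minus the relative entropy of $\xi$ is the mean of $\sum_b\ln\Lambda$. Use (\ref{link}) and $\langle e^{i\zeta_b}\rangle=1-o(1)$, add the source terms, and subtract the relative entropy of $z$. The result is $V[j^2/8+\max\varphi+o(1)]$.

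The only term left is $(a,Ma)=(\xi,M\xi)$. Given $z$ and $\zeta$, the $\xi_b$ are independent, with variances at most $e^{2J}v'$. By Gaussian integration by parts, their means are $v'\,\partial\ln\Lambda/\partial\arg s=O(v/d)$. Hence the mean of $(\xi,M\xi)$ is at most $e^{2J}{\cal N}+O(Vv/d)=o(V)$. $\square$

\medskip\noindent{\bf Lemma 3.} {\it Let $\eta=0$ and $\bm h=0$.} (a) {\it If $1/3\le\gamma^2<2/3$, there is $j_*\in(0,2/\gamma)$ such that $\max\varphi=0$ for $j\le j_*$. At $j_*$ the maximizers consist of the origin and a nonempty compact set ${\cal M}$, on which $m\ne0$ and $\bm\nu\ne0$.} (b) {\it If $\gamma^2\ge2/3$, the origin is the only maximizer for $j\le2/\gamma$, and $\max\varphi>0$ for $j>2/\gamma$.}\medskip

{\it Proof.} In the variables $\alpha m$ and $\beta\bm\nu$, the function $\varphi$ is nondecreasing in $j$. It is concave when $\alpha+\beta<1/2$, since $|u_x|^2=\alpha+\beta$. Thus $j_*=\sup\{j:\max\varphi=0\}$ is positive. Near the origin,
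\begin{equation}
\varphi=-\alpha\Big(1-\frac\alpha2\Big)|m|^2-\beta\Big(1-\frac{2\beta}3\Big)|\bm\nu|^2+\text{higher orders},
\label{hess}
\end{equation}
so $\max\varphi>0$ for $j>2/\gamma$.

Put $p=\alpha^2|m|^2$, $q=2\beta|\bm\nu|$ and ${\cal I}(y)=I_0(2\sqrt y)=\sum_ky^k/k!^2$. The variable $t=|z_1|^2$ is uniform on $[0,1]$, and $n_3=2t-1$. For $m$ along $(1,0)$ and $\bm\nu$ along $\bm e_3$, we therefore have
\begin{equation}
\varphi=\ln\Psi-\frac p\alpha-\frac{q^2}{4\beta},\qquad\Psi=\int_0^1{\cal I}(pt)\,e^{q(2t-1)}dt .
\label{Psi}
\end{equation}
Up to cubic terms in $(p,q)$, $\ln\Psi=p/2-p^2/24+pq/6+q^2/6$.

(a) At $j=2/\gamma$ we have $\alpha=2$ and $\beta=1/(2\gamma^2)\in(3/4,3/2]$. Along $p=2q$ this gives
\[
\varphi=\Big(\frac13-\frac1{4\beta}\Big)q^2+O(q^3),
\]
which is positive for small $q>0$. By continuity $j_*<2/\gamma$, so $\alpha<2$ and $\beta<3/2$ at $j_*$. By (\ref{hess}), $\varphi$ is then negative on a punctured neighborhood of the origin that is the same for all $j$ near $j_*$. Hence the maximizers for $j\downarrow j_*$ accumulate at a nonzero maximizer, and ${\cal M}$ is nonempty and compact.

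If $m=0$ and $\bm\nu\ne0$, then $\ln(\sinh q/q)\le q^2/6$ gives $\varphi<0$. If $\bm\nu=0$ and $m\ne0$, rotate $m$ to lie along $(1,0)$. The mean of $2t-1$ under the increasing weight ${\cal I}(pt)$ is positive, contrary to stationarity. So neither case occurs on ${\cal M}$.

(b) We first check that the alignment in (\ref{Psi}) is optimal. With $\bm\nu$ along $\bm e_3$ and $p_i=\alpha^2|m_i|^2$, the integral in (\ref{phi}) is
\[
\sum_{k,l\ge0}\frac{p_1^kp_2^l}{k!\,l!\,(k+l+1)!}\langle e^{q(2t-1)}\rangle_{k,l},
\]
where $\langle\cdot\rangle_{k,l}$ has density proportional to $t^k(1-t)^l$. Replacing $\langle\cdot\rangle_{k,l}$ by $\langle\cdot\rangle_{k+l,0}$ multiplies the density by an increasing function. This can only increase the sum, and it turns the sum into $\Psi$. For $j\le2/\gamma$ we have $\alpha\le2$ and $\beta\le3/4$. It therefore suffices to prove $\ln\Psi<p/2+q^2/3$ for $p>0$, the case $p=0$ being covered by $\ln(\sinh q/q)\le q^2/6$.

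Let $y=pt$, $R={\cal I}'/{\cal I}$ and $G=yR$, and take averages with the density of $t$ in (\ref{Psi}). The second derivative of $\ln\Psi$ in the direction $(p,q)$ is
\begin{equation}
{\rm Var}(G+2qt)+\langle y^2R'\rangle\le2\,{\rm Var}\,G+\langle y^2R'\rangle+8q^2\,{\rm Var}\,t .
\label{second}
\end{equation}
The Bessel equation reads $(y{\cal I}')'={\cal I}$. With $-\lambda_i<0$ the zeros of ${\cal I}'$, it gives $1/R=1+\sum_iy/(y+\lambda_i)$, where $\sum_i1/\lambda_i=1/2$. Hence $0<-R'/R^2<1/2$ for $y>0$.

Let $\bar G(t)$ be the conditional mean of $G$ on $[0,t]$. Differentiating the unnormalized variance on $[0,t]$ with respect to $t$ yields the identity ${\rm Var}\,G=\langle(G-\bar G)^2\rangle$. At $q=0$ the Bessel equation gives $\bar G=1/R-1$. Since $G$ is increasing, a positive $q$ only raises $\bar G$. Thus
\[
0\le G-\bar G\le yR+1-1/R=-yR'/R,
\]
and so $2\,{\rm Var}\,G<-\langle y^2R'\rangle$.

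The density of $t$ is log-concave, because $R'<0$. It therefore exceeds the exponential density on $[0,1]$ with the same mean exactly on an interval, and has no larger variance. For an exponential with rate $s$, this variance is $s^{-2}-[2\sinh(s/2)]^{-2}\le1/12$. So (\ref{second}) is less than $2q^2/3$. It follows that $\ln\Psi-p/2-q^2/3$ is strictly concave along each ray with $p>0$. Its value and gradient vanish at the origin, so it is negative. $\square$\medskip

{\it Proof of Theorem 1.} The vector $X=(Y,U,\bar{\bm n})$ is conjugate to $\omega=(j,\eta,\bm h)$. At $\omega_0=(j_0,0,0)$, the gradient of $j^2/8+\varphi$ with respect to $\omega$, evaluated at a maximizer $(m,\bm\nu)$, is
\[
X(m,\bm\nu)=\Big(\gamma|m|^2+\frac{j_0}4(1+|\bm\nu|^2),\;|\bm\nu|^2,\;\bm\nu\Big).
\]
Let ${\cal C}$ be the convex hull of these points. Since $P$ is a maximum over a compact set, its one-sided derivative at $\omega_0$ in a direction $e$ is $s(e)=\max_{X\in\cal C}e\cdot X$.

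We claim that for every $\varepsilon'>0$ there are $r,c'>0$ such that, for large $d$ and $|j-j_0|\le r$,
\begin{equation}
{\rm Prob}\{{\rm dist}(X,{\cal C})>\varepsilon'\}\le Ce^{-c'V}.
\label{conc}
\end{equation}
Choose finitely many unit vectors $e$ such that the inequalities $e\cdot X\le s(e)+\varepsilon'/2$ imply ${\rm dist}(X,{\cal C})\le\varepsilon'$. Choose $t>0$ such that $P(\omega_0+te)-P(\omega_0)\le t[s(e)+\varepsilon'/8]$ for each of them. By Lemma 2 and the continuity of $P$, we have $\langle e^{tVe\cdot X}\rangle\le e^{tV[s(e)+\varepsilon'/4]}$ for small $r$ and large $d$. Chebyshev's inequality gives (\ref{conc}).

For part (b), take $j_0=2/\gamma$. By Lemma 3, ${\cal C}$ is a single point, so (\ref{conc}) confines the slope of $f$ as stated. The limit of $f$ follows from Lemmas 2 and 3.

For part (a), take $j_0=j_*$. Let $2c>0$ be the least of the minima over ${\cal M}$ of $|m|^2$, $|\bm\nu|^2$ and $\gamma|m|^2+j_*|\bm\nu|^2/4$. We may assume that $\varepsilon$ is much smaller than $c$.

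At any point of ${\cal C}$, the quantity $U-|\bar{\bm n}|^2$ is the variance of $\bm\nu$ in a mixture of maximizers. It vanishes only if all members of the mixture share the same $\bm\nu$. By Lemma 3 there are then two possibilities. Either the point is $X_0=(j_*/4,0,0)$, or it belongs to a compact set ${\cal C}_1$ on which
\[
Y\ge j_*/4+2c,\qquad|\bar{\bm n}|^2\ge2c,\qquad\psi\ge2c,
\]
with $\psi$ evaluated at $j_*$. By compactness, there is $\varepsilon'>0$ such that ${\rm dist}(X,{\cal C})\le\varepsilon'$ and $|U-|\bar{\bm n}|^2|\le\varepsilon'$ together force $X$ to lie within $\varepsilon$ of $X_0$ or of ${\cal C}_1$. Fix $r<\varepsilon$ as in (\ref{conc}), and then take $d$ large. By (\ref{rigid}) and (\ref{conc}), this alternative holds with probability at least $1-2\varepsilon$ for $|j-j_*|\le r$ and large $L$.

By convexity and Chebyshev's inequality, $Y$ concentrates on $[f'(j-),f'(j+)]$ as $L\to\infty$. At every point of differentiability in our interval, therefore,
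\begin{equation}
f'(j)\le j_*/4+\varepsilon\qquad\text{or}\qquad f'(j)\ge j_*/4+2c-\varepsilon .
\label{gap}
\end{equation}
The convex function $P(j,0,0)$ has slope at most $j_*/4$ below $j_*$, and at least $j_*/4+2c$ above it. By Lemma 2, the chord slopes of $f$ on $[j_*-r,j_*]$ and $[j_*,j_*+r]$ obey the same bounds up to $o(1)$. So both cases in (\ref{gap}) occur. The monotone function $f'$ must then jump across the gap at a single point $j_c$, which proves (i).

Below $j_c$, the concentration of $Y$ excludes the neighborhood of ${\cal C}_1$. Above $j_c$, it excludes that of $X_0$. The exceptional configurations have probability at most $2\varepsilon+Ce^{-c'V}$ plus a term vanishing as $L\to\infty$. By (\ref{conc}) they contribute $O(\varepsilon)$ to the averages as $L\to\infty$. This proves (ii), after rescaling $\varepsilon$ by a constant.

The probability of $|\bar{\bm n}|^2>c$ is continuous in $j$. For large $L$, it is below $1/2$ at any fixed $j$ just under $j_c$, and above $1/2$ at any fixed $j$ just over it. This gives the sequence $j_L\to j_c$. Along it $\langle|\bar{\bm n}|^2\rangle\ge c/2$, and Theorem 2 yields (iii). $\square$\medskip

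On these three-dimensional lattices, then, the first-order line extends over all $0<g<\infty$, and the SU(2) order parameter and the charged condensate jump together. Its origin is the attraction between opposite charges generated by short-wavelength gauge fluctuations, whose strength is set by $K_0$. This differs from the long-distance runaway flow proposed for the simple cubic lattice \cite{comment,su2}. On the isotropic line $K=K_0$, Theorem 1 places the tricritical point of the limit $d\to\infty$ at $1/K=2d\ln(3d/2)$. At finite $d$ it leaves room for a weaker discontinuity beyond that point. We have shown that the order parameters are small below $j_c$, not that they vanish, and we make no claim about the photon mass. Model II of Ref.~\cite{MV} is not covered by the proof.

\end{document}
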